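\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for the existence of equilibrium payoffs in stochastic differential games with nonlinear cost functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$-player nonzero-sum stochastic differential games with a controlled, possibly degenerate diffusion and with cost functionals given by backward stochastic differential equations. We characterize their Nash equilibrium payoffs without any Isaacs condition. We then prove that such payoffs exist for all horizons and all terminal costs if and only if, in the static game formed by the Hamiltonians, some correlated action gives every player at least his minmax value. The same condition yields approximate equilibria which are subgame perfect: at every stopping time, and whatever the players did before, the gain from a deviation is small in mean square. These results extend those of Buckdahn, Cardaliaguet and Rainer \cite{BCR} and of Lin \cite{L}.
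\end{abstract}

\section{Introduction}

The theory of zero-sum stochastic differential games goes back to Fleming and Souganidis \cite{FS}. Buckdahn and Li \cite{BL} extended it to cost functionals defined by backward stochastic differential equations (BSDEs). For deterministic nonzero-sum games, Kononenko \cite{K} and Tolwinski, Haurie and Leitmann \cite{THL} constructed equilibria by means of threats. Buckdahn, Cardaliaguet and Rainer \cite{BCR} obtained the existence and a characterization of Nash equilibrium payoffs in the stochastic case. Lin \cite{L} proved both results for BSDE cost functionals, and he treated reflection and jumps in \cite{L2,L3}. In \cite{BCR,L,L2,L3} there are two players, an Isaacs condition is imposed for each of them, and the threats need not be credible.

One way to dispense with the Isaacs condition is to change the game, by letting the players randomize privately along a common partition of the time interval. This was done for two players by Buckdahn, Li and Quincampoix \cite{BLQ} in the zero-sum case, and by Li and Li \cite{LL1,LL2} in the nonzero-sum case. A second approach, followed by Hamad\`ene, Lepeltier and Peng \cite{HLP} and recently by Qiao and Zhang \cite{QZ}, allows $N$ players. It requires an uncontrolled nondegenerate diffusion coefficient and a Nash equilibrium of the static game formed by the Hamiltonians. As for credibility, the closest work known to us is that of Averboukh \cite{A1}. For deterministic two-player games with separated dynamics he constructs strategies which form a Nash equilibrium at every initial position in a compact set.

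In this paper we keep the framework of \cite{L}, with pure strategies and observed controls, and we allow any number of players. We improve the results of \cite{L} in three respects. Firstly, the characterization of Nash equilibrium payoffs holds with no condition on the Hamiltonians $\cH_j$ (Theorem \ref{tchar}). Secondly, we find the exact condition for existence. Nash equilibrium payoffs exist for all horizons and all terminal costs if and only if
\begin{equation}\label{F}
\max_{a}\sum_{j=1}^N\lambda_j\,\cH_j(s,x,q_j;a)\ \ge\ \sum_{j=1}^N\lambda_j\min_{a_{-j}}\max_{a_j}\cH_j(s,x,q_j;a)\tag{F}
\end{equation}
for all $(s,x)$, all weights $\lambda_j\ge0$ and all second order jets $q_j$ (Theorem \ref{texist}). For two players, one Isaacs condition already implies (F), and (F) can hold when both fail everywhere. Finally, (F) gives equilibria whose threats are credible (Theorem \ref{tspe}). To our knowledge this is new even under the assumptions of \cite{BCR}. Credibility is obtained uniformly over the past controls, in mean square with respect to the noise. We do not prove it almost surely.

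The existence proofs in \cite{BCR,L} let two optimal strategies play against each other, and this is where they use the Isaacs conditions. We approximate instead the threat value of each player by a monotone scheme built from smooth test functions. At each step the $N$ schemes select $N$ test functions, and (F) provides one control which is good for all of them. The scheme is in the spirit of Kohn and Serfaty \cite{KS}, and we pass to the limit by the method of Barles and Souganidis \cite{BS}.

Section 2 collects the facts on BSDEs that we use. Section 3 contains the characterization theorem and the existence theorem. Section 4 is devoted to subgame perfection.

\section{Preliminaries}

Let $B$ be the $d$-dimensional coordinate Brownian motion on the Wiener space $(\Omega,\F,\PP)$ over $[0,T]$, and let $(\F_s)$ be its augmented filtration. For a stopping time $\theta$ we write
\[
\|\xi\|_\theta=\E[|\xi|^2\mid\F_\theta]^{1/2}.
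\]
Relations between random variables hold almost surely, and relations between controls hold $ds\,d\PP$-a.e. The constant $C$ may change from line to line.

A driver is a progressively measurable function $g(s,y,z)$ which is $L$-Lipschitz in $(y,z)\in\R\times\R^d$ and satisfies $\E\int_0^T|g(s,0,0)|^2ds<\infty$. Let $\theta\le\theta'$ be stopping times and let $\xi\in L^2(\F_{\theta'})$. By Pardoux and Peng \cite{PP}, the BSDE
\[
Y_s=\xi+\int_s^{\theta'}g(r,Y_r,Z_r)\,dr-\int_s^{\theta'}Z_r\,dB_r,\qquad \theta\le s\le\theta',
\]
has a unique square integrable adapted solution. The following facts are standard; see \cite{EPQ} and \cite[Chapter 4]{Z}.

\begin{lemma}\label{lbsde}
Let $(Y,Z)$ and $(Y',Z')$ be the solutions with data $(\xi,g)$ and $(\xi',g')$. There is a constant $C$, depending only on $L$ and $T$, such that the following holds.

(i) We have
\[
|Y_\theta-Y'_\theta|^2+\E\Big[\int_\theta^{\theta'}|Z_r-Z'_r|^2dr\Bigm|\F_\theta\Big]
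\le C\|\xi-\xi'\|_\theta^2+C\Big\|\int_\theta^{\theta'}|g-g'|(r,Y'_r,Z'_r)\,dr\Big\|_\theta^2 .
\]

(ii) If $g=g'$, then $Y_\theta-Y'_\theta=\E[Q(\xi-\xi')\mid\F_\theta]$ for some $Q>0$ with $\E[Q^2+Q^{-1}\mid\F_\theta]\le C$. In particular, $Y_\theta-Y'_\theta\le C\|(\xi-\xi')^+\|_\theta$.

(iii) If $\xi\le\xi'$ and $g(r,Y'_r,Z'_r)\le g'(r,Y'_r,Z'_r)$, then $Y\le Y'$.
\end{lemma}

Solutions of forward and backward equations are local: if the data after $\theta$ agree on an event of $\F_\theta$, then so do the solutions. We use this without further comment.

\section{Nash equilibrium payoffs for $N$-player stochastic differential games}

This section contains two main results, the characterization theorem (Theorem \ref{tchar}) and the existence theorem (Theorem \ref{texist}).

Let $N\ge2$, let $U_1,\dots,U_N$ be compact metric spaces, and put $U=\prod_jU_j$. The index $-j$ refers to all players other than $j$. For a given initial time $t$, let $\cU_j$ be the set of progressively measurable $U_j$-valued processes on $[t,T]$, and let $\cU=\prod_j\cU_j$. For $u\in\cU$ we consider
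\begin{align}
dX_s&=b(s,X_s,u_s)\,ds+\sigma(s,X_s,u_s)\,dB_s,\qquad X_t=x\in\R^n,\label{sde}\\
Y^{j}_s&=\Phi_j(X_T)+\int_s^Tf_j(r,X_r,Y^{j}_r,Z^{j}_r,u_r)\,dr-\int_s^TZ^{j}_r\,dB_r .\label{bsde}
\end{align}
We write $X^u$ and $Y^{j,u}$ when the control has to be specified. Player $j$ maximizes $J_j(t,x;u)=Y^{j,u}_t$. We assume throughout:

\begin{itemize}
\item[(H1)] $b$, $\sigma$ and $f_j$ are continuous, and Lipschitz in $(x,y,z)$ uniformly in the other variables.
\item[(H2)] $f_j(\cdot,\cdot,0,0,\cdot)$ is bounded, and $\Phi_j$ is bounded and Lipschitz.
\end{itemize}

Both follow from the assumptions (H3.1)--(H3.5) of \cite{L}. Let $L$ dominate all these bounds and Lipschitz constants. We also use (\ref{sde}) with random initial values. If $X$ and $X'$ are solutions with the same control and $\theta\le\theta'\le\theta+h$, then
\begin{equation}\label{est}
\begin{split}
\E\Big[\sup_{\theta\le s\le\theta'}|X_s-X_\theta|^k\Bigm|\F_\theta\Big]&\le C_kh^{k/2}(1+|X_\theta|^k),\qquad k\ge2,\\
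\E\big[|X_{\theta'}-X'_{\theta'}|^4\bigm|\F_\theta\big]&\le e^{Ch}|X_\theta-X'_\theta|^4 .
\end{split}
\end{equation}
Given $(X,u)$, let $G^j_{\theta,\theta'}[\xi]$ be the value at $\theta$ of the BSDE with the driver of (\ref{bsde}) and terminal value $\xi$ at $\theta'$. This is Peng's backward semigroup; see \cite{BL}. By Lemma \ref{lbsde}(iii),
\begin{equation}\label{bound}
|\xi|\le c\quad\Longrightarrow\quad 1+|G^j_{s,s'}[\xi]|\le(1+c)e^{L(s'-s)} .
\end{equation}

We next define strategies. The first disagreement time of two controls is the stopping time
\[
\rho(u,u')=\inf\Big\{s\ge t:\int_t^s1_{\{u_r\ne u'_r\}}\,dr>0\Big\}\wedge T .
\]
It satisfies $\rho(u,u'')\ge\rho(u,u')\wedge\rho(u',u'')$.

\begin{definition}
A map $\Psi$ between spaces of controls is \emph{nonanticipative} if $\rho(\Psi u,\Psi u')\ge\rho(u,u')$ for all $u,u'$. It has \emph{delay} if, in addition, this inequality is strict on $\{\rho(u,u')<T\}$. A \emph{strategy} of player $j$ is a map $\alpha_j:\cU\to\cU_j$ with delay. A profile $\alpha=(\alpha_1,\dots,\alpha_N)$ is \emph{simple} if there is a deterministic finite partition $(r_k)$ of $[t,T]$ such that $\rho(\alpha(u),\alpha(u'))\ge r_{k+1}$ on $\{\rho(u,u')\ge r_k\}$, for all $k,u,u'$.
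\end{definition}

The next lemma is a stochastic version of the fixed point theorem for strict contractions of ultrametric spaces \cite{PR}.

\begin{lemma}\label{lfix}
A map $\Psi$ with delay from a space of controls to itself has a unique fixed point $u^*$. Moreover, $\rho(u,u^*)\ge\rho(u,\Psi u)$ for every $u$.
\end{lemma}

\begin{proof}
Put $\vartheta(u)=\rho(u,\Psi u)$, and write $u\preceq u'$ if $\rho(u,u')\ge\vartheta(u)$. In that case
\[
\vartheta(u')\ge\rho(u',u)\wedge\vartheta(u)\wedge\rho(\Psi u,\Psi u')=\vartheta(u),
\]
so $\preceq$ is transitive. Also $u\preceq\Psi u$, and $\vartheta(\Psi u)>\vartheta(u)$ on $\{\vartheta(u)<T\}$.

Choose $u^1\preceq u^2\preceq\cdots$ with $\E\vartheta(u^{k+1})\ge\sup_{u\succeq u^k}\E\vartheta(u)-1/k$. By pasting we obtain a control $u^*$ equal to $u^k$ on $[t,\vartheta(u^k))$ for every $k$. Then $u^k\preceq u^*\preceq\Psi u^*$ for every $k$, and hence
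\[
\E\vartheta(\Psi u^*)\le\E\vartheta(u^{k+1})+1/k\le\E\vartheta(u^*)+1/k .
\]
This forces $\vartheta(u^*)=T$, so $u^*$ is a fixed point.

Finally, $\rho(u,u^*)\ge\vartheta(u)\wedge\rho(\Psi u,\Psi u^*)$, and the last time exceeds $\rho(u,u^*)$ unless $\rho(u,u^*)=T$. This proves the inequality, which implies uniqueness.
\end{proof}

The fixed point of a profile $\alpha$ is its \emph{outcome}. A control $u'$ with $u'_{-j}=\alpha_{-j}(u')$ is a \emph{deviation} of player $j$. The deviations are exactly the outcomes of the profiles $(\alpha'_j,\alpha_{-j})$, since one may take $\alpha'_j\equiv u'_j$.

\begin{definition}\label{dnash}
A profile with outcome $u$ is an \emph{$\eps$-Nash equilibrium} at $(t,x)$ if $J_j(t,x;u')\le J_j(t,x;u)+\eps$ for every $j$ and every deviation $u'$ of player $j$. A vector $e\in\R^N$ is a \emph{Nash equilibrium payoff} at $(t,x)$ if for every $\eps>0$ there is an $\eps$-Nash equilibrium whose outcome satisfies $|\E J_j(t,x;u)-e_j|\le\eps$ for all $j$.
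\end{definition}

\begin{remark}
For $N=2$ these are the Nash equilibrium payoffs of \cite{L}. Indeed, an NAD strategy $\alpha$ in the sense of \cite{L} is nonanticipative. Moreover, for each $v$ there are stopping times $t=S_0\le S_1\le\cdots$, eventually equal to $T$, such that $\rho(v,v'')\ge S_{k-1}$ a.s.\ implies $\rho(\alpha(v),\alpha(v''))\ge S_k$. Given $v'$, apply this to the control $v''$ equal to $v'$ on $\{\rho(v,v')\ge S_{k-1}\}$ and to $v$ elsewhere. On that event $\alpha(v'')=\alpha(v')$, so $\rho(\alpha(v),\alpha(v'))\ge S_k$ there. Hence $\alpha$ has delay.

Conversely, the proof of Theorem \ref{tchar} shows that simple profiles suffice in Definition \ref{dnash}. Solving $u_j=\alpha_j(u_j,u_{-j})$ for $u_j$, interval by interval, turns a simple profile into a pair of NAD strategies with the same outcome and the same deviations.
\end{remark}

For $a\in U$ and a jet $q=(y,p,A)\in\R\times\R^n\times\mathbb S^n$, where $\mathbb S^n$ is the set of symmetric matrices, we put
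\begin{align*}
\cH_j(s,x,q;a)&=\tfrac12\mathrm{tr}\big(\sigma\sigma^T(s,x,a)A\big)+\langle p,b(s,x,a)\rangle+f_j\big(s,x,y,p^T\sigma(s,x,a),a\big),\\
H_j(s,x,q)&=\min_{a_{-j}}\max_{a_j}\cH_j(s,x,q;a).
\end{align*}
A smooth function $\varphi$ in place of $q$ stands for its jet $(\varphi(x),D\varphi(x),D^2\varphi(x))$. By the minimax theorem, condition (F) says that for all $(s,x)\in[0,T]\times\R^n$ and all $q_1,\dots,q_N$ there is a probability measure $\mu$ on $U$ with
\begin{equation}\label{Fmu}
\int_U\cH_j(s,x,q_j;a)\,\mu(da)\ge H_j(s,x,q_j),\qquad j=1,\dots,N .
\end{equation}
We assume (F) only where we say so.

It is convenient to extend the coefficients to $s\in[-1,0]$ by their values at $s=0$. Let $0<T'\le T$ and let $\psi$ be bounded and Lipschitz. We use the following result of Buckdahn and Li \cite[Sections 4 and 5]{BL}. The upper value $w$ of the zero-sum game of player $j$ against all the others, with terminal cost $\psi$ at time $T'$, is a deterministic viscosity solution of
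\begin{equation}\label{pde}
\partial_sw+H_j(s,x,w,Dw,D^2w)=0\quad\text{in }(-1,T')\times\R^n,
\end{equation}
with $w(T',\cdot)=\psi$, and
\[
|w(s,x)-w(s',x')|\le C_\psi\big(|x-x'|+(1+|x|)|s-s'|^{1/2}\big).
\]
It is bounded by (\ref{bound}). We denote it by $W_j^{T',\psi}$, and we call $W_j=W_j^{T,\Phi_j}$ the \emph{threat value} of player $j$. Let $\theta\le\theta'\le(\theta+h)\wedge T'$. Lemma \ref{lbsde}(i), applied with $g'=0$ and $\xi'=w(\theta,X_\theta)$, and (\ref{est}) give
\begin{equation}\label{cell}
\big|G^j_{\theta,\theta'}[w(\theta',X_{\theta'})]-w(\theta,X_\theta)\big|\le C_\psi\sqrt h\,(1+|X_\theta|).
\end{equation}

We can now state the characterization theorem.

\begin{theorem}\label{tchar}
Assume (H1) and (H2), and let $(t,x)\in[0,T)\times\R^n$. A vector $e\in\R^N$ is a Nash equilibrium payoff at $(t,x)$ if and only if for every $\eps>0$ there is $u\in\cU$ such that, for all $j$ and all $s\in[t,T]$,
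\begin{equation}\label{char}
\PP\big(Y^{j,u}_s\ge W_j(s,X^u_s)-\eps\bigm|\F_t\big)\ge1-\eps,\qquad|\E J_j(t,x;u)-e_j|\le\eps .
\end{equation}
\end{theorem}

All our results rest on the following proposition, whose proof is postponed to the end of the section. It provides a punishing rule $\pi$, a replying rule $\beta$ and, under (F), a cooperative rule $\gamma$. The intervals $[r_k,r_{k+1})$ of a partition are called cells.

\begin{proposition}\label{prules}
Let $0\le t<T'\le T$ and $\delta>0$, and let $\psi_1,\dots,\psi_N$ be bounded and Lipschitz. For every sufficiently fine uniform partition $t=r_0<\dots<r_\ell=T'$ there are Borel maps
\[
\pi^j_k:\R^n\to U_{-j},\qquad\beta^j_k:\R^n\times U_{-j}\to U_j,
\]
and, if (F) holds, Borel maps $\gamma_k$ from $\R^n$ to a countable set of step functions $[r_k,r_{k+1})\to U$, with the following properties.

Let $X$ solve (\ref{sde}) with a control $u$ and an initial value in $L^2(\F_t)$. Let $\theta$ be a stopping time with values in $[t,T']$, let $\Gamma\in\F_\theta$, and put
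\[
\Delta_j=G^j_{\theta,T'}[\psi_j(X_{T'})]-W_j^{T',\psi_j}(\theta,X_\theta).
\]
Then, on $\Gamma$:
\begin{itemize}
\item[(i)] if $u_{-j}=\pi^j_k(X_{r_k})$ on every cell with $r_k>\theta$, then $\Delta_j\le\delta(1+|X_\theta|)$;
\item[(ii)] if $u_j=\beta^j_k(X_{r_k},u_{-j})$ on every cell with $r_k>\theta$, then $\Delta_j\ge-\delta(1+|X_\theta|)$;
\item[(iii)] if $u=\gamma_k(X_{r_k})$ on every cell with $r_k>\theta$, then $\Delta_j\ge-\delta(1+|X_\theta|)$ for all $j$.
\end{itemize}
Here each hypothesis is required to hold almost surely on $\Gamma$.
\end{proposition}

Given (i) and (ii), the proof of Theorem \ref{tchar} follows the pattern of \cite{BCR,L}. In it, $C$ may depend on $x$.

\begin{proof}[Proof of Theorem \ref{tchar}: sufficiency]
Fix $\delta>0$. Apply Proposition \ref{prules} with $T'=T$, $\psi_j=\Phi_j$ and a partition of mesh at most $\delta^2$. Let $u$ satisfy (\ref{char}) with a number $\eps_0$ to be chosen below.

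For $u'\in\cU$ put $S=\rho(u',u)$, and on $\{S<T\}$ let $j$ be the least index with $\rho(u'_j,u_j)=S$. Define $\alpha(u')=u$ on the cells with $r_k\le S$, and
\[
\alpha_j(u')=u_j,\qquad\alpha_{-j}(u')=\pi^j_k(X^{u'}_{r_k})
\]
on the cells with $r_k>S$. This is a simple profile with outcome $u$.

Let $u'$ be a deviation of player $j$. On $\{S<T\}$ the other players follow $u$ until the first grid point after $S$, so the index selected above is $j$. Write $X=X^u$. Proposition \ref{prules}(i) gives
\[
Y^{j,u'}_S\le W_j(S,X_S)+\delta(1+|X_S|).
\]
Let $S'$ be the least grid point with $S'\ge S$, and put $\xi=(W_j(S',X_{S'})-Y^{j,u}_{S'})^+$. By (\ref{cell}) and Lemma \ref{lbsde}(ii),
\[
W_j(S,X_S)\le Y^{j,u}_S+C\|\xi\|_S+C\delta(1+|X_S|).
\]
The variable $\xi$ is bounded, so (\ref{char}) at the $\ell+1$ grid points yields $\|\xi\|_t\le\eps_0+C\sqrt{(\ell+1)\eps_0}$. The BSDEs for $u$ and $u'$ have the same driver on $[t,S]$. Therefore
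\[
J_j(t,x;u')-J_j(t,x;u)\le C\big\|(Y^{j,u'}_S-Y^{j,u}_S)^+\big\|_t\le C\big(\delta+\eps_0+\sqrt{(\ell+1)\eps_0}\big).
\]
We choose first $\delta$, which fixes $\ell$, and then $\eps_0\le\eps$ so that this is at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tchar}: necessity]
Let $\alpha$ be an $\eps_0$-Nash equilibrium as in Definition \ref{dnash}, with outcome $u$. Fix $j$ and $s$, and put
\[
\Gamma=\{Y^{j,u}_s<W_j(s,X^u_s)-\eps\}.
\]
Let $\theta=s$ on $\Gamma$ and $\theta=T$ elsewhere. Take the rules of Proposition \ref{prules} for $T'=T$, the terminal costs $\Phi_1,\dots,\Phi_N$ and some $\delta>0$.

For $v\in\cU_{-j}$ define $\beta(v)\in\cU_j$ cell by cell. It equals $u_j$ on the cells with $r_k\le\theta$, and $\beta^j_k(X^{(\beta(v),v)}_{r_k},v)$ on the others. The map $\beta$ is nonanticipative, so $\Psi(v)=\alpha_{-j}(\beta(v),v)$ has delay. Also $\rho(u_{-j},\Psi u_{-j})\ge\theta$. By Lemma \ref{lfix}, the fixed point $v$ of $\Psi$ gives a deviation $u'=(\beta(v),v)$ of player $j$ with $\rho(u,u')\ge\theta$. Proposition \ref{prules}(ii) shows that
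\[
Y^{j,u'}_s-Y^{j,u}_s\ge\big(\eps-\delta(1+|X^u_s|)\big)1_\Gamma .
\]
We apply Lemma \ref{lbsde}(ii) on $[t,s]$. Since $\PP(\Gamma\mid\F_t)^2\le\E[Q1_\Gamma\mid\F_t]\,\E[Q^{-1}\mid\F_t]$, we get
\[
\eps_0\ge J_j(t,x;u')-J_j(t,x;u)\ge C^{-1}\eps\,\PP(\Gamma\mid\F_t)^2-C\delta .
\]
Let $\delta\to0$. If $\eps_0\le\min(\eps,\eps^3/C)$, we obtain (\ref{char}).
\end{proof}

We turn to the existence theorem.

\begin{theorem}\label{texist}
Let $b,\sigma,f_1,\dots,f_N$ satisfy (H1) and (H2). The following are equivalent.
\begin{itemize}
\item[(a)] Condition (F) holds.
\item[(b)] For every horizon $T'\in(0,T]$, all bounded Lipschitz terminal costs and all $(t,x)\in[0,T')\times\R^n$, the game on $[t,T']$ has a Nash equilibrium payoff at $(t,x)$.
\end{itemize}
If the coefficients do not depend on time, it is enough to take $T'=T$ in (b).
\end{theorem}

\begin{remark}\label{rF}
(1) Suppose that $H_j=\max_{a_j}\min_{a_{-j}}\cH_j$ for all players but one. Let these players choose maximin actions, and let the remaining player choose a best reply. The Dirac mass at this action satisfies (\ref{Fmu}). In particular, the existence theorem of \cite{L} needs only the first of its two Isaacs conditions.

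(2) If the static game $(\cH_1,\dots,\cH_N)$ has a pure Nash equilibrium, as in \cite{HLP}, then its Dirac mass satisfies (\ref{Fmu}).

(3) Condition (F) is strictly weaker than the conditions in (1) and (2). Let $N=2$, $n=d=1$ and $a_j=(i_j,c_j)\in\{0,1\}\times[-1,1]$. Take $b=c_1+c_2$, $\sigma=\sigma(x)$ and $f_j=g_j(i_1,i_2)+\tilde f_j(x,y,z)$, where
\[
g_1=\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}0&3\\1&0\end{pmatrix},
\]
and $i_1$ selects the row. Up to terms independent of $a$, each player has minmax value $1$ and maximin value $0$. So both Isaacs conditions fail at every point. There is never a pure equilibrium, since player 1 wants $i_1=i_2$ and player 2 wants $i_1\ne i_2$. However, $c_1=c_2=0$, $i_1=0$ and a uniformly distributed $i_2$ give $3/2$ to each player.

(4) If $N=2$ and $f_2(s,x,y,z,a)=-f_1(s,x,-y,-z,a)$, then (F) is equivalent to the Isaacs condition. To see this, use (1) in one direction, and take $q_2=-q_1$ and $\lambda=(1,1)$ in the other.

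(5) Every game with finite action sets has a relaxed extension which satisfies (F). Let player $j$ choose a probability $m_j$ on $U_j$, and put $m=\bigotimes_jm_j$. With a Brownian motion of dimension $d|U|$, take the coefficients
\[
\sum_am(a)b(s,x,a),\qquad\big(\sqrt{m(a)}\,\sigma(s,x,a)\big)_{a\in U},\qquad\sum_{m(a)>0}m(a)f_j\Big(s,x,y,\frac{z_a}{\sqrt{m(a)}},a\Big).
\]
They satisfy (H1) and (H2), and the Hamiltonians are $\sum_am(a)\cH_j(\cdot\,;a)$. By Nash's theorem, (2) applies.
\end{remark}

We need a short time expansion of the backward semigroup. Let $\cK_\kappa$ be the set of $\varphi\in C^3(\R^n)$ which are bounded by $\kappa$ together with their derivatives of order at most three.

\begin{lemma}\label{lexp}
For every $\kappa\ge1$ there is $h_\kappa>0$ with the following property. For $0<h\le h_\kappa$, $0\le r\le T-h$, $\varphi\in\cK_\kappa$, every $j$ and every control $u$, we have on $\{|X_r|\le\kappa\}$
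\[
\Big|G^j_{r,r+h}[\varphi(X_{r+h})]-\varphi(X_r)-\E\Big[\int_r^{r+h}\cH_j(r,X_r,\varphi;u_s)\,ds\Bigm|\F_r\Big]\Big|\le\frac h\kappa .
\]
\end{lemma}

\begin{proof}
We may assume $|X_r|\le\kappa$. By It\^o's formula, $(\varphi(X_s),D\varphi(X_s)^T\sigma(s,X_s,u_s))$ solves the BSDE with driver $f_j(s,X_s,y,z,u_s)-\cH_j(s,X_s,\varphi;u_s)$. Subtract this pair from the solution which defines $G^j_{r,r+h}[\varphi(X_{r+h})]$, and call the difference $(\bar Y,\bar Z)$. Since $|\cH_j(s,x,\varphi;a)|\le C_\kappa(1+|x|^2)$, Lemma \ref{lbsde}(i) gives
\[
\E\Big[|\bar Y_s|^2+\int_r^{r+h}|\bar Z_{s'}|^2ds'\Bigm|\F_r\Big]\le C_\kappa h^2,\qquad s\in[r,r+h].
\]
Taking conditional expectations in the equation for $\bar Y$, we find
\[
\Big|\bar Y_r-\E\Big[\int_r^{r+h}\cH_j(s,X_s,\varphi;u_s)\,ds\Bigm|\F_r\Big]\Big|\le C_\kappa h^{3/2}.
\]
Replacing $X_s$ by $X_r$ changes the integrand by at most $C_\kappa(1+|X_s|^2)|X_s-X_r|$. By (\ref{est}) this costs another $C_\kappa h^{3/2}$. Replacing then the time argument $s$ by $r$ costs $o(h)$, uniformly, because $\cH_j$ is uniformly continuous on compact sets.
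\end{proof}

\begin{proof}[Proof of Theorem \ref{texist}]
Assume (a). We may take $T'=T$. Apply Proposition \ref{prules} with $\psi_j=\Phi_j$, and let $u^\delta$ follow the rule $\gamma$ on every cell. Then
\[
Y^{j,u^\delta}_s\ge W_j(s,X^{u^\delta}_s)-\delta(1+|X^{u^\delta}_s|)\qquad\text{for all }s\text{ and }j .
\]
By (\ref{est}) and Markov's inequality, the first part of (\ref{char}) holds when $\delta$ is small. The vectors $(\E J_j(t,x;u^\delta))_j$ are bounded. By Theorem \ref{tchar}, each of their limit points as $\delta\to0$ is a Nash equilibrium payoff.

Assume (b). Fix $T'\in(0,T]$, a point $x$, jets $q_j$ and weights $\lambda_j\ge0$ of sum $1$. Choose smooth compactly supported terminal costs $\Phi_j$ with jets $q_j$ at $x$. Let $\kappa\ge|x|$ be so large that all $\Phi_j$ belong to $\cK_\kappa$, and put $h=\min(h_\kappa,1/\kappa,T')$ and $t=T'-h$. By (b) there is an $(h/\kappa)$-Nash equilibrium $\alpha$ at $(t,x)$. Let $u$ be its outcome.

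Fix $j$ and choose a Borel map $\beta:U_{-j}\to U_j$ with
\[
\cH_j\big(t,x,q_j;(\beta(a_{-j}),a_{-j})\big)\ge H_j(t,x,q_j)-1/\kappa .
\]
Lemma \ref{lfix}, applied to $v\mapsto\alpha_{-j}(\beta(v),v)$, gives a deviation $u'$ of player $j$ with $u'_j=\beta(u'_{-j})$. We expand both sides of $J_j(t,x;u')\le J_j(t,x;u)+h/\kappa$ by Lemma \ref{lexp} and obtain
\[
H_j(t,x,q_j)\le\frac1h\,\E\Big[\int_t^{T'}\cH_j(t,x,q_j;u_s)\,ds\Bigm|\F_t\Big]+\frac4\kappa .
\]
Multiply by $\lambda_j$, sum over $j$, bound the integrand by its maximum over $U$, and let $\kappa\to\infty$. This gives (F) at time $T'$. At time $0$ it follows by continuity. If the coefficients do not depend on time, (F) at time $T$ is (F) at all times.
\end{proof}

It remains to prove Proposition \ref{prules}. We use the comparison principle for semicontinuous solutions, and we recall its standard proof. Our sign convention is that supersolutions satisfy $\partial_sw+H_j\le0$.

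\begin{lemma}\label{lcomp}
Let $v$ and $w$ be bounded functions on $(-1,T']\times\R^n$. Suppose that $v$ is an upper semicontinuous subsolution of (\ref{pde}), that $w$ is a lower semicontinuous supersolution, and that $v(T',\cdot)\le w(T',\cdot)$. Then $v\le w$.
\end{lemma}

\begin{proof}
After multiplying $v$ and $w$ by $e^{Ls}$, we may assume that $f_j$ is nonincreasing in $y$. Put $g(x)=\log(1+|x|^2)$, so that $|\sigma|^2|D^2g|+(|b|+|\sigma|)|Dg|\le C$. If the assertion fails, there is $\nu>0$ such that, for all small $\eta>0$ and all $\eps>0$, the function
\[
v(s,x)-w(s,x')-\frac{|x-x'|^2}{2\eps}-\eta g(x)-\frac\nu{s+1}
\]
has a positive maximum, which is bounded away from zero. Let $(s,x,x')$ be a maximum point. For fixed $\eta$ we have $|x-x'|^2/\eps\to0$ as $\eps\to0$, and $s<T'$ for small $\eps$ by semicontinuity.

Put $p=(x-x')/\eps$. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} gives $A,A'\in\mathbb S^n$ with $\langle Az,z\rangle-\langle A'z',z'\rangle\le3|z-z'|^2/\eps$ for all $z,z'$, and
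\[
\frac\nu{(s+1)^2}\le H_j\big(s,x,v(s,x),p+\eta Dg(x),A+\eta D^2g(x)\big)-H_j\big(s,x',w(s,x'),p,A'\big).
\]
Since $v(s,x)>w(s,x')$, the right side is at most $C(|x-x'|^2/\eps+|x-x'|+\eta)$. Letting $\eps\to0$ and then $\eta\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prules}]
Write $w_j=W_j^{T',\psi_j}$. By (\ref{bound}) there is a constant $R$ which bounds all $|w_j|$ and all $|G^j_{s,T'}[\psi_j(X_{T'})]|$.

\smallskip\noindent\textbf{Step 1: two schemes.}
Let $h=(T'-t)/\ell$. Choose $\kappa=\kappa(\ell)\to\infty$ so slowly that $h\le h_\kappa$ for large $\ell$. We may assume $\kappa\ge R$. Extend the grid $r_k=t+kh$ to negative $k$ as long as $r_k\ge-1$, and put
\[
\Lambda^j_k\varphi(x)=\varphi(x)+hH_j(r_k,x,\varphi).
\]
Starting from $\underline v^j_\ell=\overline v^j_\ell=\psi_j$, define for $|x|\le\kappa$
\begin{align*}
\underline v^j_k(x)&=(-R)\vee\sup\big\{\Lambda^j_k\varphi(x)-3h/\kappa:\ \varphi\in\cK_\kappa,\ \varphi\le\underline v^j_{k+1}\big\},\\
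\overline v^j_k(x)&=R\wedge\inf\big\{\Lambda^j_k\varphi(x)+3h/\kappa:\ \varphi\in\cK_\kappa,\ \varphi\ge\overline v^j_{k+1}\big\}.
\end{align*}
For $|x|>\kappa$ put $\underline v^j_k(x)=-R$ and $\overline v^j_k(x)=R$. The two families of test functions contain the constants $-R$ and $R$, respectively.

\smallskip\noindent\textbf{Step 2: passage to the limit.}
We claim that for every $\delta'>0$ and all large $\ell$,
\begin{equation}\label{conv}
\underline v^j_k(x)\ge w_j(r_k,x)-\delta'(1+|x|),\qquad\overline v^j_k(x)\le w_j(r_k,x)+\delta'(1+|x|),
\end{equation}
for $0\le k\le\ell$ and $x\in\R^n$. The two proofs are symmetric, so we give the first and drop the index $j$. Let
\[
\underline v(s,x)=\liminf_{\ell\to\infty,\ r_k\to s,\ x'\to x}\underline v_k(x').
\]
This function is lower semicontinuous, with values in $[-R,\infty]$.

Let $\chi$ be smooth, and let $\underline v-\chi$ have a strict local minimum $0$ at a point $(s_0,x_0)\in(-1,T')\times\R^n$. Replace $\chi$ by $\omega\chi-(1-\omega)(R+1)$, where $\omega$ is a cutoff function with small support which equals $1$ near $(s_0,x_0)$. The minimum is then strict and global, and $\chi=-R-1$ outside a compact set. Put
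\[
c_\ell=\inf_{k,x}\big(\underline v_k(x)-\chi(r_k,x)\big),
\]
and choose a point $(r_k,x_\ell)$, with $k=k(\ell)$, which attains this infimum up to $h^2$. We have $\limsup c_\ell\le0$, so these points stay in a compact set, and $\underline v-\chi\le\limsup c_\ell$ at each of their limit points. It follows that $(r_k,x_\ell)\to(s_0,x_0)$, and then that $c_\ell\to0$. For large $\ell$ the function $\varphi=\chi(r_{k+1},\cdot)+c_\ell$ belongs to $\cK_\kappa$ and lies below $\underline v_{k+1}$. Hence
\[
\chi(r_k,x_\ell)+c_\ell+h^2\ge\underline v_k(x_\ell)\ge\chi(r_{k+1},x_\ell)+c_\ell+hH(r_k,x_\ell,\varphi)-3h/\kappa .
\]
Dividing by $h$ and letting $\ell\to\infty$, we obtain $\partial_s\chi+H\le0$ at $(s_0,x_0)$. Thus $\underline v$ is a supersolution of (\ref{pde}).

Next fix $x_0$ and $\eta>0$. Choose a smooth $\varphi\le\psi$ which equals $-R$ outside a ball and satisfies $\varphi(x_0)\ge\psi(x_0)-\eta$. There is $C>0$ such that $H(s,x,\varphi-c)\ge3-C$ for all $s$, $x$ and $c\in[0,1]$. For large $\ell$, backward induction gives $\underline v_k\ge\varphi-C(T'-r_k)$ as long as $C(T'-r_k)\le1$. Therefore $\underline v(T',\cdot)\ge\psi$.

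The minimum of $\underline v$ and the classical supersolution $(1+R)e^{L(T'-s)}-1$ is a bounded supersolution. Lemma \ref{lcomp} now gives $\underline v\ge w$. Since $w$ is continuous, (\ref{conv}) follows by compactness for $|x|\le2R/\delta'$. For larger $|x|$ it is trivial.

\smallskip\noindent\textbf{Step 3: the rules.}
Each family of test functions in Step 1 has a countable subset which is dense for locally uniform $C^2$ convergence. For $|x|\le\kappa$, let $\underline\varphi^j_{k,x}$ and $\overline\varphi^j_{k,x}$ be the first elements of these subsets which attain the supremum and the infimum, respectively, up to $h/\kappa$. We choose the rules so that
\begin{align}
\max_{a_j}\cH_j\big(r_k,x,\overline\varphi^j_{k,x};(a_j,\pi^j_k(x))\big)&\le H_j(r_k,x,\overline\varphi^j_{k,x})+1/\kappa,\label{r1}\\
\cH_j\big(r_k,x,\underline\varphi^j_{k,x};(\beta^j_k(x,a_{-j}),a_{-j})\big)&\ge H_j(r_k,x,\underline\varphi^j_{k,x})-1/\kappa,\label{r2}\\
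\frac1h\int_{r_k}^{r_{k+1}}\cH_j\big(r_k,x,\underline\varphi^j_{k,x};\gamma_k(x)(s)\big)\,ds&\ge H_j(r_k,x,\underline\varphi^j_{k,x})-1/\kappa\quad\text{for all }j.\label{r3}
\end{align}
The first two choices are possible by the definition of $H_j$. For the third, apply (\ref{Fmu}) to the jets of $\underline\varphi^1_{k,x},\dots,\underline\varphi^N_{k,x}$ at $x$. Then approximate $\mu$ weakly by a measure with rational weights on finitely many points of a fixed countable dense subset of $U$, and use these points during the corresponding fractions of the cell. In each case we take the first suitable element of a fixed countable set, so the rules are Borel. For $|x|>\kappa$ we give them constant values.

Put $Y^j_s=G^j_{s,T'}[\psi_j(X_{T'})]$. Suppose that, on an event of $\F_{r_k}$, the rule in (ii) or (iii) is followed from $r_k$ on. We claim that $Y^j_{r_k}\ge\underline v^j_k(X_{r_k})$ on this event. This is clear for $k=\ell$, and we argue by backward induction. Since $Y^j\ge-R$, it suffices to work on each of the countably many events $\{|X_{r_k}|\le\kappa,\ \underline\varphi^j_{k,X_{r_k}}=\varphi\}$. There $Y^j_{r_{k+1}}\ge\varphi(X_{r_{k+1}})$ by the induction hypothesis. Lemma \ref{lexp} and (\ref{r2}) or (\ref{r3}) give
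\[
Y^j_{r_k}\ge G^j_{r_k,r_{k+1}}[\varphi(X_{r_{k+1}})]\ge\Lambda^j_k\varphi(X_{r_k})-2h/\kappa .
\]
The claim follows from the choice of $\varphi$. In the same way, (\ref{r1}) gives $Y^j_{r_k}\le\overline v^j_k(X_{r_k})$ under the rule in (i).

\smallskip\noindent\textbf{Step 4: conclusion.}
Let $\theta'$ be the first grid point strictly after $\theta$, with $\theta'=T'$ if $\theta=T'$. In cases (ii) and (iii) we apply Step 3 on the events $\Gamma\cap\{\theta'=r_k\}$. With (\ref{conv}) this gives
\[
Y^j_{\theta'}\ge w_j(\theta',X_{\theta'})-\delta'(1+|X_{\theta'}|)\quad\text{on }\Gamma .
\]
By Lemma \ref{lbsde}(ii), (\ref{est}) and (\ref{cell}), we get $\Delta_j\ge-(C\delta'+C_\psi\sqrt h)(1+|X_\theta|)$ on $\Gamma$. Case (i) is symmetric. It remains to take $\delta'$ small and $\ell$ large.
\end{proof}

\section{Subgame perfect equilibrium payoffs}

In the equilibria of Section 3 a deviator is punished until time $T$, and this may be very costly for the other players. We now show that (F) also gives equilibria which the players have little reason to leave after an arbitrary history.

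\begin{definition}\label{dspe}
A profile $\alpha$ is \emph{$\eps$-subgame perfect} at $(t,x)$ if
\[
\big\|(Y^{i,u^1}_\theta-Y^{i,u^0}_\theta)^+\big\|_t\le\eps
\]
for every player $i$, every stopping time $\theta$ with values in $[t,T]$, and all $u^0,u^1\in\cU$ such that
\begin{equation}\label{pair}
u^0=u^1\ \text{on }[t,\theta),\qquad u^0=\alpha(u^0)\ \text{ and }\ u^1_{-i}=\alpha_{-i}(u^1)\ \text{on }[\theta,T].
\end{equation}
\emph{Subgame perfect equilibrium payoffs} are defined from these profiles as in Definition \ref{dnash}.
\end{definition}

The controls of all players before $\theta$ are arbitrary. By Lemma \ref{lfix}, each such history has a unique continuation $u^0$ which follows $\alpha$. Taking $\theta=t$ shows that an $\eps$-subgame perfect profile is an $\eps$-Nash equilibrium. At a later time the gain from a deviation exceeds $\sqrt\eps$ with probability at most $\eps$. Perfection outside an event of small probability was used for stopping games by Mashiah-Yaakovi \cite{MY}.

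\begin{theorem}\label{tspe}
Assume (H1), (H2) and (F), and let $(t,x)\in[0,T)\times\R^n$. For every $\eps>0$ there is a simple $\eps$-subgame perfect profile at $(t,x)$. Consequently, there is a subgame perfect equilibrium payoff at $(t,x)$, and Theorem \ref{texist} remains true with subgame perfect equilibrium payoffs in (b).
\end{theorem}

The players will steer an auxiliary state, a guide in the sense of Krasovskii and Subbotin \cite{KrS}. A deviator is punished for one short period, and then play resumes from a nearby position of the guide which is unfavourable to him. Punishment by the worst continuation goes back to Abreu \cite{Ab}. Averboukh combined it with guides in \cite{A1}, and he used random guides in \cite{A2}. The continuation payoffs may be discontinuous, so a punishing player could gain much by a small move of the guide. We therefore let the guide ignore his deviations. The resulting error is removed by a rare random reset.

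We now construct the profile. Fix $\delta\in(0,1)$ and an integer $M$ with $\tau=(T-t)/M<1$, and put
\[
t_m=t+m\tau,\qquad t'_m=t_{m+1}-\tau^3,\qquad\eta=\tau^{1/6}.
\]
Period $m$ consists of the playing interval $[t_m,t'_m)$ and the lottery interval $[t'_m,t_{m+1})$. Let $\xi_m$ and $\xi'_m$ be uniform variables on $[0,1]$ which are functions of the increments of $B$ over the first and the second half of the lottery interval, respectively. In this section $C$ may depend on $x$, but not on $M$, $\delta$ or the controls.

\smallskip\noindent\textbf{Continuation payoffs.}
Put $V^j_M=\Phi_j$. Given bounded Borel functions $V^j_{m+1}$, let
\[
\psi^j_m(y)=\inf_{y'\in\R^n}\big\{V^j_{m+1}(y')+\tau^{-2}|y-y'|\big\}.
\]
These functions are bounded and Lipschitz, and $\psi^j_m\le V^j_{m+1}$. Proposition \ref{prules}, applied on $[t_m,t'_m]$ to $(\psi^j_m)_j$ and $\delta$, gives a partition and rules $\pi,\beta,\gamma$ for period $m$. Define
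\[
V^j_m(y)=G^j_{t_m,t'_m}[V^j_{m+1}(X_{t'_m})],
\]
where $X_{t_m}=y$ and the rule $\gamma$ is followed on every cell. By (\ref{bound}), $|V^j_m|\le R$ for a constant $R$ independent of $M$ and $\delta$.

The function $V^j_m$ is deterministic and Borel, and its defining formula also holds for $y\in L^2(\F_{t_m})$. Indeed, fix a deterministic control on one cell. For bounded Lipschitz $g$ there is a deterministic Lipschitz function $\tilde g$ such that $G^j_{r_k,r_{k+1}}[g(X_{r_{k+1}})]=\tilde g(X_{r_k})$ for every initial value \cite[Section 3]{BL}. By Lemma \ref{lbsde}(i), the existence of such a Borel $\tilde g$ is preserved under bounded pointwise limits of $g$. So it holds for all bounded Borel $g$. We then paste over the countably many values of $\gamma_k$ and iterate over the cells.

The infimum defining $\psi^j_m$ can be taken over a countable dense subset of the graph of $V^j_{m+1}$. So there is a Borel map $\Xi^j_m$ which attains it up to $\delta$, and then
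\[
|\Xi^j_m(y)-y|\le(2R+1)\tau^2,\qquad V^j_{m+1}(\Xi^j_m(y))\le\psi^j_m(y)+\delta .
\]
Since $V^j_{m+1}(y)\ge\psi^j_m(y)$, there is a Borel function $p^j_m:\R^n\to[0,1]$ with
\begin{equation}\label{mix}
\big|p^j_m(y)V^j_{m+1}(\Xi^j_m(y))+(1-p^j_m(y))V^j_{m+1}(y)-\psi^j_m(y)\big|\le\delta .
\end{equation}

\smallskip\noindent\textbf{The profile.}
For $u\in\cU$ we define together the recommendation $\alpha(u)$, a recorded control $\hat u$ and the guide $\hat X$. Put $y_0=x$, and start period $m$ with $\hat X_{t_m}=y_m$.

Let $S_j$ be the first disagreement time of $u_j$ and $\alpha_j(u)$ on $[t_m,t'_m]$, with $S_j=t'_m$ if they agree there. Put $S=\min_jS_j$. If $S<t'_m$, the \emph{culprit} of the period is the least $j$ with $S_j=S$. On the playing interval we proceed as follows.
\begin{itemize}
\item On a cell with $r_k\le S$, put $\alpha(u)=\gamma_k(\hat X_{r_k})$.
\item On a cell with $r_k>S$ and culprit $j$, put $\alpha_{-j}(u)=\pi^j_k(\hat X_{r_k})$ and $\alpha_j(u)=\beta^j_k(\hat X_{r_k},\alpha_{-j}(u))$.
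\item Put $\hat u=\alpha(u)$ up to $S$, and $\hat u=(u_j,\alpha_{-j}(u))$ after $S$, where $j$ is the culprit.
\item Let $\hat X$ solve (\ref{sde}) with the control $\hat u$.
\end{itemize}
The event $\{S<s\}$, and the culprit on this event, are determined by $B$ and $u$ before time $s$. Hence these definitions make sense cell by cell, and $\hat u$ is progressively measurable.

On the lottery interval $\alpha(u)$ is a fixed action and $\hat X$ stays at $\hat y_m=\hat X_{t'_m}$. Let $\Gamma_m$ be the event that $S_j<t'_m$ for at least two players. Outside $\Gamma_m$ we have $\hat u=u$ on the playing interval. The guide starts the next period at
\[
y_{m+1}=\begin{cases}
X^u_{t'_m}&\text{on }\Gamma_m\cap\{\xi'_m\le\eta\}\quad\text{(reset)},\\
\Xi^j_m(\hat y_m)&\text{if there is no reset, $j$ is the culprit and }\xi_m\le p^j_m(\hat y_m),\\
\hat y_m&\text{otherwise}.
\end{cases}
\]
Finally put $\hat X_T=y_M$. The profile $\alpha$ is simple, with the partition formed by all cells and lottery intervals.

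\smallskip
The proof of Theorem \ref{tspe} uses two lemmas. The first says that the guide stays close to the state, however the players behave.

\begin{lemma}\label{ltrack}
For every $u\in\cU$ we have $\big\|\sup_{t\le s\le T}|X^u_s-\hat X_s|\big\|_t\le C\tau^{1/8}$.
\end{lemma}

\begin{proof}
Write $X=X^u$ and $D_m=|X_{t_m}-y_m|$. Let $\tilde X$ solve (\ref{sde}) on $[t_m,t'_m]$ with the control $u$ and initial value $y_m$. Put
\[
d_1=|X_{t'_m}-\tilde X_{t'_m}|,\qquad d_2=|\tilde X_{t'_m}-\hat y_m|,\qquad d_3=|X_{t_{m+1}}-X_{t'_m}|+(2R+1)\tau^2 .
\]
Then $d_2=0$ outside $\Gamma_m$, and
\[
D_{m+1}\le1_{\{\text{no reset}\}}(d_1+d_2)+d_3 .
\]
By (\ref{est}), the fourth moments of $d_1,d_2,d_3$ given $\F_{t_m}$ are at most
\[
e^{C\tau}D_m^4,\qquad C\tau^2(1+|y_m|^4),\qquad C\tau^6(1+|X_{t_m}|^4),
\]
respectively. By convexity, $(d_1+d_2)^4\le(1-\eta/3)^{-3}d_1^4+(\eta/3)^{-3}d_2^4$. Since $(1-\eta/3)^3\ge1-\eta$, it follows that
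\[
\E\big[1_{\{\text{no reset}\}}(d_1+d_2)^4\bigm|\F_{t'_m}\big]=(1-\eta1_{\Gamma_m})(d_1+d_2)^4\le d_1^4+27\tau^{-1/2}d_2^4 .
\]
We also use $(a+a')^4\le(1+\tau)^3a^4+(1+1/\tau)^3a'^4$ and $|y_m|\le|X_{t_m}|+D_m$. This gives a constant $C_0$ such that
\[
\E[D_{m+1}^4\mid\F_{t_m}]\le e^{C_0\tau}D_m^4+C_0\tau^{3/2}(1+|X_{t_m}|^4).
\]
Consequently,
\[
e^{-C_0m\tau}D_m^4+C_0\tau^{3/2}\,\E\Big[\sum_{k=m}^{M-1}(1+|X_{t_k}|^4)\Bigm|\F_{t_m}\Big],\qquad0\le m\le M,
\]
is a nonnegative supermartingale whose initial value is at most $C\tau^{1/2}$. Hence $\E[|y_m|^4\mid\F_t]\le C$, and the maximal inequality gives $\PP(\max_mD_m^2>\lambda\mid\F_t)\le C\tau^{1/2}\lambda^{-2}$. Integrating in $\lambda$, we get $\E[\max_mD_m^2\mid\F_t]\le C\tau^{1/4}$.

Finally, by (\ref{est}) the oscillations of $X$ and $\hat X$ on $[t_m,t_{m+1})$ have fourth moments at most $C\tau^2$ given $\F_t$. Their maximum over the $M$ periods therefore has fourth moment at most $C\tau$. The lemma follows.
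\end{proof}

Fix a player $i$. Let $\hat G^u$ be the backward semigroup whose driver is $f_i(s,\hat X_s,y,z,\hat u_s)$ on the playing intervals and $0$ on the lottery intervals. The second lemma compares the payoffs measured by $\hat G$ over one period. A superscript $l\in\{0,1\}$ refers to the control $u^l$.

\begin{lemma}\label{lperiod}
Let $\theta,u^0,u^1$ satisfy (\ref{pair}), and put $P^l_s=\hat G^{u^l}_{s,t_{m+1}}[V^i_{m+1}(y^l_{m+1})]$. On $\{t_m\le\theta<t_{m+1}\}$ we have
\[
P^1_\theta\le P^0_\theta+C\delta(1+|\hat X_\theta|)+C\eta\,1_{\{\theta>t_m\}} .
\]
On $\{\theta=t_m\}$ we also have $P^0_\theta=V^i_m(y_m)$.
\end{lemma}

\begin{proof}
Write $w=W_i^{t'_m,\psi^i_m}$, and note that $P^l_{t'_m}=\E[V^i_{m+1}(y^l_{m+1})\mid\F_{t'_m}]$. We split $\{t_m\le\theta<t_{m+1}\}$ into four events of $\F_\theta$, which are the same for $u^0$ and $u^1$. Only the first can occur when $\theta=t_m$.

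\smallskip\noindent\emph{Case 1: $\theta<t'_m$, and nobody deviated on $[t_m,\theta)$.}
Under $u^0$ the rule $\gamma$ is followed on the whole playing interval, and $y^0_{m+1}=\hat y^0_m$. This proves the last assertion, and it gives $P^0_{t'_m}\ge\psi^i_m(\hat y^0_m)$.

Let $S=S^1\ge\theta$. The two recorded controls and the two guides agree up to $S$. On $\{S=t'_m\}$ we have $P^1_S=P^0_S$. On $\{S<t'_m\}$ player $i$ is the only deviator under $u^1$, so (\ref{mix}) gives $P^1_{t'_m}\le\psi^i_m(\hat y^1_m)+\delta$. On this event, Proposition \ref{prules}(i) and (iii), applied to the guides, yield
\[
P^1_S\le w(S,\hat X_S)+C\delta(1+|\hat X_S|),\qquad P^0_S\ge w(S,\hat X_S)-\delta(1+|\hat X_S|).
\]
We conclude by Lemma \ref{lbsde}(ii) on $[\theta,S]$ and (\ref{est}).

\smallskip\noindent\emph{Case 2: $S<\theta<t'_m$, and the culprit is $i$.}
A reset has conditional probability at most $\eta$ given $\F_{t'_m}$. So (\ref{mix}) gives
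\[
|P^l_{t'_m}-\psi^i_m(\hat y^l_m)|\le\delta+2R\eta,\qquad l=0,1 .
\]
On the cells with $r_k>\theta$, the recorded control $\hat u^1$ follows $\pi^i$, and $\hat u^0$ follows $\beta^i$. By Proposition \ref{prules}(i) and (ii) and Lemma \ref{lbsde}(ii), both $P^1_\theta-w(\theta,\hat X_\theta)$ and $w(\theta,\hat X_\theta)-P^0_\theta$ are at most $C\delta(1+|\hat X_\theta|)+C\eta$.

\smallskip\noindent\emph{Case 3: $S<\theta<t'_m$, and the culprit is not $i$.}
After $\theta$ the culprit follows the recommendation under both controls, and the actions of player $i$ are not recorded. By induction over the cells, the recorded controls and the guides agree on the whole playing interval. Hence $y^0_{m+1}=y^1_{m+1}$ unless $\xi'_m\le\eta$. So $|P^1_{t'_m}-P^0_{t'_m}|\le2R\eta$, and Lemma \ref{lbsde}(ii) applies.

\smallskip\noindent\emph{Case 4: $\theta\ge t'_m$.}
The actions during the lottery interval do not affect $y_{m+1}$, so $P^1_\theta=P^0_\theta$.
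\end{proof}

\begin{proof}[Proof of Theorem \ref{tspe}]
Let $i,\theta,u^0,u^1$ be as in Definition \ref{dspe}. Put $\hat Y^l_s=\hat G^{u^l}_{s,T}[\Phi_i(y^l_M)]$, and let $\hat Z^l$ be the corresponding martingale integrand.

We first compare $\hat Y^1$ with $\hat Y^0$. Apply Lemma \ref{lperiod} at the stopping time $\theta\vee t_m$ to the pair $(u^0,u^0)$. By backward induction, $\hat Y^0_{t_m}=V^i_m(y^0_m)$ on $\{\theta\le t_m\}$. Apply the lemma at $\theta\vee t_m$ once more, now to $u^1$ and to the control which agrees with $u^1$ before this time and follows $\alpha$ afterwards. We obtain
\[
\hat G^{u^1}_{t_m,t_{m+1}}[V^i_{m+1}(y^1_{m+1})]\le V^i_m(y^1_m)+C\delta(1+|y^1_m|)\quad\text{on }\{\theta\le t_m\}.
\]
Put $E_m=(\hat Y^1_{t_m}-V^i_m(y^1_m))^+1_{\{\theta\le t_m\}}$. Then $E_M=0$ and, by Lemma \ref{lbsde}(ii),
\[
E_m\le C\|E_{m+1}\|_{t_m}+C\delta(1+|y^1_m|).
\]
Lemma \ref{ltrack} and (\ref{est}) give $\|\sup_s|\hat X^l_s|\|_t\le C$. Hence $\|E_m\|_t\le C_M\delta$, where $C_M$ depends on $M$ but not on $\delta$ or the controls.

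On $\{t_m\le\theta<t_{m+1}\}$ we have $\hat Y^0_\theta=P^0_\theta$ and $\hat Y^1_\theta\le P^1_\theta+C\|E_{m+1}\|_\theta$. On $\{\theta=T\}$ the two controls coincide. Lemma \ref{lperiod} therefore gives
\begin{equation}\label{hat}
\big\|(\hat Y^1_\theta-\hat Y^0_\theta)^+\big\|_t\le C\eta+C_M\delta .
\end{equation}

We next compare $\hat Y^l$ with the true payoff. Let $I\subset[\theta,T]$ consist of the times which lie in $[\theta,\theta+\tau]$ or in a lottery interval. Its length is at most $C\tau$. In every period which starts after $\theta$ at most one player deviates, so $\hat u^l=u^l$ on $[\theta,T]\setminus I$. The process $\hat Y^l$ is bounded, and $\E[\int_t^T|\hat Z^l_s|^2ds\mid\F_t]\le C$ by Lemma \ref{lbsde}(i). Evaluated at $(\hat Y^l,\hat Z^l)$, the drivers of $Y^{i,u^l}$ and $\hat Y^l$ differ on $[\theta,T]$ by at most
\[
L|X^{u^l}_s-\hat X^l_s|+C\,1_I(s)(1+|\hat Z^l_s|).
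\]
Lemma \ref{lbsde}(i), the Cauchy--Schwarz inequality and Lemma \ref{ltrack} give $\|Y^{i,u^l}_\theta-\hat Y^l_\theta\|_t\le C\tau^{1/8}$. Together with (\ref{hat}), this shows that
\[
\big\|(Y^{i,u^1}_\theta-Y^{i,u^0}_\theta)^+\big\|_t\le C\tau^{1/8}+C_M\delta .
\]
We choose first $M$ and then $\delta$ so that the right side is at most $\eps$.

The expected payoffs of these profiles are bounded, and each of their limit points as $\eps\to0$ is a subgame perfect equilibrium payoff. The same argument applies to every horizon $T'\le T$. Since subgame perfect equilibrium payoffs are Nash equilibrium payoffs, the last assertion follows from Theorem \ref{texist}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ab} D. Abreu, On the theory of infinitely repeated games with discounting, Econometrica 56 (1988), 383--396.

\bibitem{A1} Yu. Averboukh, Universal Nash equilibrium strategies for differential games, arXiv:1306.2297.

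\bibitem{A2} Yu. Averboukh, Approximate public-signal correlated equilibria for nonzero-sum differential games, arXiv:1712.02871.

\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BCR} R. Buckdahn, P. Cardaliaguet, C. Rainer, Nash equilibrium payoffs for nonzero-sum stochastic differential games, SIAM J. Control Optim. 43 (2004), 624--642.

\bibitem{BL} R. Buckdahn, J. Li, Stochastic differential games and viscosity solutions of Hamilton--Jacobi--Bellman--Isaacs equations, SIAM J. Control Optim. 47 (2008), 444--475. Section numbers refer to arXiv:math/0702131.

\bibitem{BLQ} R. Buckdahn, J. Li, M. Quincampoix, Value in mixed strategies for zero-sum stochastic differential games without Isaacs condition, Ann. Probab. 42 (2014), 1724--1768.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

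\bibitem{EPQ} N. El Karoui, S. Peng, M. C. Quenez, Backward stochastic differential equations in finance, Math. Finance 7 (1997), 1--71.

\bibitem{FS} W. H. Fleming, P. E. Souganidis, On the existence of value functions of two-player, zero-sum stochastic differential games, Indiana Univ. Math. J. 38 (1989), 293--314.

\bibitem{HLP} S. Hamad\`ene, J.-P. Lepeltier, S. Peng, BSDEs with continuous coefficients and stochastic differential games, in: Backward Stochastic Differential Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 115--128.

\bibitem{KS} R. V. Kohn, S. Serfaty, A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations, Comm. Pure Appl. Math. 63 (2010), 1298--1350.

\bibitem{K} A. F. Kononenko, On equilibrium positional strategies in nonantagonistic differential games, Dokl. Akad. Nauk SSSR 231 (1976), 285--288.

\bibitem{KrS} N. N. Krasovskii, A. I. Subbotin, Game-Theoretical Control Problems, Springer, 1988.

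\bibitem{LL1} J. Li, W. Li, Zero-sum and nonzero-sum differential games without Isaacs condition, ESAIM Control Optim. Calc. Var. 23 (2017), 1217--1252.

\bibitem{LL2} J. Li, W. Li, Nash equilibrium payoffs for non-zero-sum stochastic differential games without Isaacs condition, Stochastics 91 (2019).

\bibitem{L} Q. Lin, A BSDE approach to Nash equilibrium payoffs for stochastic differential games with nonlinear cost functionals, Stochastic Process. Appl. 122 (2012), 357--385; arXiv:1106.1001.

\bibitem{L2} Q. Lin, Nash equilibrium payoffs for stochastic differential games with reflection, arXiv:1110.3896.

\bibitem{L3} Q. Lin, Nash equilibrium payoffs for stochastic differential games with jumps and coupled nonlinear cost functionals, arXiv:1108.3695.

\bibitem{MY} A. Mashiah-Yaakovi, Subgame perfect equilibria in stopping games, Internat. J. Game Theory 43 (2014), 89--135.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990), 55--61.

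\bibitem{PR} S. Priess-Crampe, P. Ribenboim, Fixed points, combs and generalized power series, Abh. Math. Sem. Univ. Hamburg 63 (1993), 227--244.

\bibitem{QZ} B. Qiao, J. Zhang, Set values of dynamic nonzero sum games and set valued Hamiltonians, arXiv:2408.09047.

\bibitem{THL} B. Tolwinski, A. Haurie, G. Leitmann, Cooperative equilibria in differential games, J. Math. Anal. Appl. 119 (1986), 182--202.

\bibitem{Z} J. Zhang, Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory, Springer, 2017.

\end{thebibliography}

\end{document}
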